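# Determination of $a_1$ Free of the Leading Soft-Gluon Correction in Hadronic Decays of $B$ Mesons

Claude

*Autonomous unpublished manuscript*

## Abstract

The effective coefficient $a_1$ is usually extracted by comparing $\bar B\to D^{(*)}L^-$, where $L$ is a light meson, with $\bar B\to D^{(*)}\ell\bar\nu$ at $q^2=m_L^2$. Form factors and $V_{cb}$ drop out, but an unknown nonfactorizable term of order $\Lambda_{\rm QCD}/m_b$ remains. We derive this term at tree level and to all orders in the soft gluon field. Besides the known one-gluon operator it contains a two-gluon operator, which multiplies the large Wilson coefficient $c_1$ and is missing from existing estimates. We then show that for $L=\pi,\rho$ the whole term cancels in the rate summed over the recoiling charmed states. For kaons only a piece proportional to the asymmetry of the distribution amplitude survives. The resulting semi-inclusive ratio determines the short-distance $a_1$ up to corrections of order $\alpha_s/m_b$ and $1/m_b^2$. If the leading soft-gluon term causes the observed deficit in $\bar B\to D^{(*)}L^-$, the missing rate must reappear in the excited charmed states.

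## I. Introduction

In generalized factorization, a class-I amplitude is a product of two current matrix elements times the coefficient [1,2]

$$a_1^{\rm eff}=a\,(1+\varepsilon_1)+c_2\,\varepsilon_8,\qquad a\equiv c_1+\frac{c_2}{N_c}.\tag{1.1}$$

Here $c_{1,2}$ are Wilson coefficients, and $\varepsilon_1$ and $\varepsilon_8$ are the nonfactorizable parts of the color-singlet and color-octet matrix elements. Following Bjorken [3], one measures $a_1^{\rm eff}$ through

$$S_L^{(*)}=\frac{\Gamma(\bar B\to D^{(*)}L^-)}{d\Gamma(\bar B\to D^{(*)}\ell\bar\nu)/dq^2\,|_{q^2=m_L^2}}=6\pi^2|V_{uq}|^2f_L^2\,Y_L^{(*)}\,|a_1^{\rm eff}|^2,\tag{1.2}$$

where $Y_L^{(*)}\approx1$. Cheng and Yang [1] obtained in this way $a_1(D\pi)=0.93\pm0.10$ and $a_1(D^*\pi)=1.09\pm0.07$.

Factorization has since been established in the heavy quark limit [4,5], and the two-loop prediction is $|a_1|\simeq1.07$, with an error near 1% [6]. Belle, using Eq. (1.2), finds [7]

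$$|a_1(D^*\pi)|=0.884\pm0.017,\qquad |a_1(D^*K)|=0.913\pm0.024,\tag{1.3}$$

where we have added the errors in quadrature. The deficit occurs also in channels without $W$-exchange [8] and remains unexplained [9,10]. It could be removed by new interactions or by a universal power correction of about $-15\%$ [9].

Equation (1.2) cannot separate these possibilities, because $a_1^{\rm eff}$ includes the power correction. The one-gluon part of that correction was derived in Ref. [4]. Estimates of it range from below 1% [8] to about 10% [11], and a recent sum rule finds a sizable effect with very large errors [12].

This paper has two results. The first is the complete tree-level soft-gluon correction of order $1/m_b$, Eq. (3.8). The second is a version of Eq. (1.2) in which this correction cancels, Eq. (4.5).

The decay $\bar B\to X_c\pi^-$ was treated at leading power by Cheng and Soni [13], and Eq. (1.2) was applied to excited charmed mesons in Ref. [14]. Fully inclusive widths are known to have no $1/m_b$ correction [15]. That result rests on a local operator expansion, which does not apply when $L$ is identified. Our tools are the light-cone gauge argument of Ref. [16], the transverse kinetic term of a fast quark [17], null-plane quantization [18], and closure as used in the Adler and Bjorken sum rules [19]. To our knowledge the two-gluon term and the cancellation are new.

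Section II fixes the notation and the assumptions. The nonfactorizable terms are calculated in Sec. III and applied to the determination of $a_1$ in Sec. IV. Section V summarizes the results.

## II. The basic framework

The decays are governed by

$${\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\left[c_1(\bar c_ib_i)_{V-A}(\bar q_ju_j)_{V-A}+c_2(\bar c_ib_j)_{V-A}(\bar q_ju_i)_{V-A}\right],\tag{2.1}$$

with $q=d,s$ and real $c_{1,2}$. We consider $\bar B\to XL^-$ in the $B$ rest frame. The state $X$ carries the flavors of the charm quark and the spectator. The meson $L$ has helicity zero and momentum $En^\mu$, where $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. The mass of $L$ and its transverse polarizations affect the rate only at order $1/E^2$. We expand in $\Lambda/E$, where $\Lambda$ is a hadronic scale, at fixed $z=m_c/m_b$.

We make three assumptions, all customary in this field.

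1. Hard, collinear and soft modes separate as in Refs. [4,5], and virtualities of order $E\Lambda$ and above are perturbative.
2. The renormalized light-ray operators of Eq. (3.4) have finite matrix elements.
3. Sums over states with excitation energy much larger than $\Lambda$ can be computed perturbatively.

Orders in $\alpha_s$ are quoted up to logarithms. Electromagnetic corrections and the charm content of the $B$ meson are neglected.

At leading power the four-quark operators factorize into a soft and a collinear part [4,5]. For any soft state $X$, up to an overall phase,

$$A(\bar B\to XL^-)=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\,f_LE\,\langle X|J|\bar B\rangle,\tag{2.2}$$

$$J=n_\mu\left(a_V\,\bar c\gamma^\mu b-a_A\,\bar c\gamma^\mu\gamma_5b\right)+O(1/E).\tag{2.3}$$

The coefficients $a_{V,A}=a+O(\alpha_s)$ are the short-distance values of $a_1(DL)$ and $a_1(D^*L)$.

Let $\phi_L(w)$ be the normalized leading-twist distribution amplitude, with $w$ the momentum fraction of the quark and $\bar w=1-w$. We shall need

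$$I=\int_0^1dw\,\frac{\phi_L}{w},\qquad \bar I=\int_0^1dw\,\frac{\phi_L}{\bar w},\qquad I_\pm=I\pm\bar I.\tag{2.4}$$

The asymptotic distribution has $I_+=6$. For $\pi$ and $\rho$, $G$ parity gives $I_-=0$.

We absorb the coupling into the soft gluon field and write $\pi^\mu=i\partial^\mu+A^\mu$. For any transverse vector, $v_\pm=v^1\pm iv^2$. We use the gauge $n\cdot A=0$, with $\mathbf A_\perp\to0$ in the far future along $n$. Then

$$A^j(x)=-\int_0^\infty ds\;n_\mu G^{\mu j}(x+sn),\qquad j=1,2,\tag{2.5}$$

so all operators below become manifestly gauge invariant when Wilson lines along $n$ are restored.

On the null plane $n\cdot x=0$, the independent components of a heavy quark field are the Weyl components $\psi_\uparrow\equiv\psi_{L\uparrow}$ and $\psi_\downarrow\equiv\psi_{R\downarrow}$. The Dirac equation fixes the other two:

$$\psi_{L\downarrow}=\frac1{n\cdot\pi}(m\psi_\downarrow-\pi_+\psi_\uparrow),\qquad \psi_{R\uparrow}=\frac1{n\cdot\pi}(m\psi_\uparrow+\pi_-\psi_\downarrow).\tag{2.6}$$

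On this plane the independent components commute with $\mathbf A_\perp$ and obey [18]

$$\delta(n\cdot x)\,\{\psi_\lambda(x),\psi^\dagger_{\lambda'}(0)\}=\tfrac12\,\delta_{\lambda\lambda'}\,\delta^4(x).\tag{2.7}$$

The reflection of the second transverse axis is a symmetry of QCD that leaves the ray $sn$ fixed. Up to a common phase of the quark fields, it acts as

$$R:\qquad \psi_\uparrow\to\psi_\downarrow,\quad \psi_\downarrow\to-\psi_\uparrow,\quad A_\pm\to A_\mp.\tag{2.8}$$

## III. Calculation of the nonfactorizable terms

We need the amplitude for the light current to create $L$ in a given soft field. It is built from the solutions of the massless Dirac equation that become plane waves in the future. For a left-handed spinor with upper component $\eta$ and lower component $\chi$,

$$\bar n\cdot\pi\,\eta+\pi_-\chi=0,\qquad \pi_+\eta+n\cdot\pi\,\chi=0.\tag{3.1}$$

We extract the phase $e^{-iPn\cdot x/2}$, with $P=2wE$ for the quark and $P=-2\bar wE$ for the antiquark. To first order in $1/P$, along $x=sn$,

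$$\eta=-\frac{\pi_-\chi}{P},\qquad i\partial_s\chi=\frac{\pi_+\pi_-\chi}{P}.\tag{3.2}$$

Equation (3.2) also gives the power counting. One power of $1/E$ comes with one transverse factor at the weak vertex, or with two transverse factors integrated over a length $s\sim1/\Lambda$. A transverse collinear gluon emitted by a heavy quark counts as a vertex factor. Each factor is either soft ($\mathbf A_\perp$ or a derivative acting on it) or collinear (a transverse momentum or gluon inside $L$). There are three cases.

- Two collinear factors describe the binding of $L$ and are already contained in $f_L\phi_L$.
- Exactly one collinear factor produces a collinear state with $J_z=\pm1$, since the quark and antiquark have opposite helicities. Such a state has no overlap with $L$.
- Purely soft factors give the terms calculated below.

The chiral-odd twist-three amplitudes of $L$ need an additional light quark mass and do not enter at this order. The end-point regions $w,\bar w\sim\Lambda/E$ contribute at order $1/E^2$ [4]. Operators with soft light quarks require a gluon of virtuality $E\Lambda$ and are of order $\alpha_s/E$ [20].

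We may therefore solve Eq. (3.2) with $\chi\to1$, the unit color matrix, as $s\to\infty$. Multiplying out gives

$$\pi_+\pi_-\,1=\mathbf A_\perp^2-H-i\nabla_\perp\!\cdot\mathbf A_\perp,\qquad H=\partial_1A^2-\partial_2A^1+i[A^1,A^2],\tag{3.3}$$

where $H$ is the longitudinal chromomagnetic field. Define the Hermitian operators

$$\Phi=\int_0^\infty ds\,(\mathbf A_\perp^2-H)(sn),\qquad \Omega=\int_0^\infty ds\,\nabla_\perp\!\cdot\mathbf A_\perp(sn).\tag{3.4}$$

At the weak vertex the solution is

$$\chi(0)=1+\frac{\Omega+i\Phi}{P},\qquad \eta(0)=-\frac{A_-(0)}{P}.\tag{3.5}$$

The light current is proportional to

$$n^\mu\chi_q^\dagger\chi_u-e_-^\mu\,\eta_q^\dagger\chi_u-e_+^\mu\,\chi_q^\dagger\eta_u+\bar n^\mu\eta_q^\dagger\eta_u,\qquad e_\pm=(0,1,\pm i,0).$$

We insert Eq. (3.5), project the outgoing pair on a color singlet and integrate with $\phi_L$. The matrix element of $\bar q_j\gamma^\mu(1-\gamma_5)u_i$ becomes $f_LE\,W^\mu_{ij}/N_c$, where

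$$W^\mu=n^\mu\left[1+\frac{I_-\Omega-iI_+\Phi}{2E}\right]+\frac{I\,e_-^\mu A_+-\bar I\,e_+^\mu A_-}{2E}+O(1/E^2).\tag{3.6}$$

The two color structures of Eq. (2.1) combine into $J=\bar c\gamma_\mu(1-\gamma_5)\hat W^\mu b$, with

$$\hat O\equiv\frac{c_1}{N_c}\,{\rm Tr}\,O+\frac{c_2}{N_c}\,O.\tag{3.7}$$

This map preserves hermiticity, and $\hat 1=a$.

Both heavy quarks have $n\cdot p=m_b+O(\Lambda)$. Equation (2.6) therefore gives $b_{L\downarrow}=b_\downarrow$ and $c_{L\downarrow}=z\,c_\downarrow$ up to terms of order $\Lambda/m_b$. Using $\bar c\gamma_\mu(1-\gamma_5)\hat W^\mu b=2c_L^\dagger(\hat W^0+\boldsymbol\sigma\cdot\hat{\mathbf W})b_L$, we obtain our first result:

$$
\begin{aligned}
J&=a\,J_0+\frac{J_1}{2E},\qquad J_0=n_\mu\,\bar c\gamma^\mu(1-\gamma_5)b=4\,c_\uparrow^\dagger b_\uparrow,\\
J_1&=4\left[c_\uparrow^\dagger\,(I_-\hat\Omega-iI_+\hat\Phi)\,b_\uparrow+zI\,c_\downarrow^\dagger\hat A_+b_\uparrow-\bar I\,c_\uparrow^\dagger\hat A_-b_\downarrow\right].
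\end{aligned}\tag{3.8}
$$

No expansion in $1/m_c$ has been made. All the fields in $J_1$ lie on the plane $n\cdot x=0$.

Equation (3.6) can be checked in two ways.

(i) For $I_-=0$ its part linear in the field is proportional to $I_+\int ds\,\tilde G^{\mu\nu}n_\nu$. This is the structure found in Ref. [4].

(ii) In an Abelian background the light current is conserved, so $iE\,n\cdot W+\partial_\mu W^\mu=0$, with the rays in Eq. (3.4) starting at $x$. The longitudinal and transverse parts of Eq. (3.6) have the divergences

$$\frac{iI_+(\mathbf A_\perp^2-H)-I_-\nabla_\perp\!\cdot\mathbf A_\perp}{2E}\qquad\text{and}\qquad\frac{iI_+H+I_-\nabla_\perp\!\cdot\mathbf A_\perp}{2E}.$$

The term $\bar n^\mu\eta_q^\dagger\eta_u$ gives $iE\,n\cdot W=-iI_+\mathbf A_\perp^2/(2E)$. The three contributions add to zero. Without the $\mathbf A_\perp^2$ term in $\Phi$ they would not.

## IV. Determination of $a_1$

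### A. Exclusive extraction

For the ground states we evaluate $J_1$ with heavy quark spin symmetry. Let $\Uparrow,\Downarrow$ denote the spin of the light cloud. The $B$ and $D$ mesons have the spin wave function $(\uparrow\Downarrow-\downarrow\Uparrow)/\sqrt2$, and the longitudinal $D^*$ has $(\uparrow\Downarrow+\downarrow\Uparrow)/\sqrt2$.

By conservation of $J_z$ and Eq. (2.8), only three matrix elements between the initial and the recoiling cloud enter. Divided by the Isgur–Wise overlap, they are

$$\kappa=\langle\Downarrow|\hat\Phi|\Downarrow\rangle,\qquad \omega=\langle\Downarrow|\hat\Omega|\Downarrow\rangle,\qquad \beta=\langle\Uparrow|\hat A_+|\Downarrow\rangle=-\langle\Downarrow|\hat A_-|\Uparrow\rangle.\tag{4.1}$$

They are complex in general, because the two clouds have different velocities. Projecting Eq. (3.8) on the spin wave functions gives

$$a_1^{\rm eff}(D^{(*)}L)=a_{V(A)}+\frac{I_-\omega-iI_+\kappa-(\bar I\pm zI)\beta}{2E},\tag{4.2}$$

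with the upper sign for $D$ and the lower sign for $D^*$. Two consequences follow.

(i) The parameter $\kappa$ is common to $D$ and $D^*$, and its coefficient depends on $L$ only through $I_+$. Agreement of $a_1^{\rm eff}$ among these channels is therefore no evidence that the correction is small.

(ii) The color-singlet operator has a first-order correction of its own,

$$\varepsilon_1=-\frac{iI_+}{2N_cE}\int_0^\infty ds\,\langle\Downarrow|{\rm Tr}\,\mathbf A_\perp^2(sn)|\Downarrow\rangle.\tag{4.3}$$

It is absent from the one-gluon estimates [8,11,12]. It also escapes the suppression by $c_2/a$ that is emphasized in Ref. [8].

For illustration take $c_1=1.1$, $c_2=-0.25$, $I_+=6$ and $E=2.3$ GeV. A shift of $-0.15$ in $a_1$ then needs ${\rm Im}\,\kappa\approx-0.12$ GeV. This requires a matrix element of magnitude 1.4 GeV in the $c_2$ term, but only 0.3 GeV in Eq. (4.3). We have not calculated these matrix elements. The next subsection removes the need to know them.

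### B. Semi-inclusive extraction

Let $E$ denote the energy of $L$ or of the lepton pair. We sum over all $X$ with $E$ in a window of width $\Delta$ below the end point, where $\Lambda\ll\Delta\ll E$, and define

$$\bar S_L=\frac{\displaystyle\int\frac{dE}{E^2}\,\frac{d\Gamma(\bar B\to XL^-)}{dE}}{\displaystyle\int\frac{dE}{E^2}\,\frac{d^2\Gamma(\bar B\to X\ell\bar\nu)}{dq^2\,dE}\bigg|_{q^2=m_L^2}}.\tag{4.4}$$

Our main result is that, under the assumptions of Sec. II and at fixed $\Delta$,

$$\bar S_L=6\pi^2|V_{uq}|^2f_L^2\,\bar Y_L\left[|\bar a_1|^2+I_-\frac{a\,c_2}{N_c}\frac{\mu_B}{E}+O\!\left(\frac{\alpha_s}{E},\frac1{E^2}\right)\right].\tag{4.5}$$

Here $|\bar a_1|$ lies between $|a_V|$ and $|a_A|$, which differ by about 0.1% [8]. The hadronic parameter $\mu_B$ is defined in Eq. (4.11) and the kinematic factor $\bar Y_L$ in Eq. (4.12). **For $\pi$ and $\rho$, $I_-=0$ and there is no term of order $\alpha_s^0/E$.**

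To derive Eq. (4.5), introduce the spectral density

$$\rho[O,O']=\sum_X(2\pi)^3\delta^4(p_B-En-p_X)\,\langle\bar B|O^\dagger|X\rangle\langle X|O'|\bar B\rangle.$$

For $m_L\to0$ the two spectra in Eq. (4.4) are

$$\frac{d\Gamma}{dE}=\frac{G_F^2|V_{cb}V_{uq}|^2f_L^2}{8\pi m_B}E^3\rho[J,J],\qquad \frac{d^2\Gamma}{dq^2dE}=\frac{G_F^2|V_{cb}|^2}{48\pi^3m_B}E^3\rho[J_0,J_0].\tag{4.6}$$

At leading power the vector and axial currents of Eq. (2.3) do not interfere, since no pseudoscalar can be formed from $n$ and $p_B$. The ratio thus measures an average of $|a_V|^2$ and $|a_A|^2$ with positive weights. This average is $|\bar a_1|^2$.

By Eq. (3.8), the first-order term to be added to it is

$$a\,\frac{{\rm Re}\int dE\,\rho[J_0,J_1]}{\int dE\,E\,\rho[J_0,J_0]}.\tag{4.7}$$

The weight $1/E^2$ in Eq. (4.4) was chosen so that the numerator carries no factor of $E$.

We first integrate over all $E$. Closure gives

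$$\int dE\,\rho[O,O']=\int d^4x\;\delta(n\cdot x)\,\langle\bar B|O^\dagger(x)\,O'(0)|\bar B\rangle.\tag{4.8}$$

All fields now lie on one null plane. There the charm field commutes with the gluon operators, and it annihilates $|\bar B\rangle$. Hence $c_\lambda(x)c^\dagger_{\lambda'}(0)$ may be replaced by the anticommutator (2.7). The term of $J_1$ containing $c_\downarrow^\dagger$ drops out, and

$$\int dE\,\rho[J_0,J_0]=8\,\langle b_\uparrow^\dagger b_\uparrow\rangle=4m_B,\tag{4.9}$$

$$\int dE\,\rho[J_0,J_1]=8\left[I_-\langle b_\uparrow^\dagger\hat\Omega b_\uparrow\rangle-iI_+\langle b_\uparrow^\dagger\hat\Phi b_\uparrow\rangle-\bar I\,\langle b_\uparrow^\dagger\hat A_-b_\downarrow\rangle\right].\tag{4.10}$$

Unlike those of Eq. (4.1), these are forward matrix elements in the $B$ meson. Equation (4.9) is the Adler sum rule at $q^2=0$.

The operator $b_\uparrow^\dagger\hat\Phi b_\uparrow$ is Hermitian, so the second term of Eq. (4.10) is purely imaginary. The real part of the third term is proportional to

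$$\langle b_\uparrow^\dagger\hat A_-b_\downarrow+b_\downarrow^\dagger\hat A_+b_\uparrow\rangle.$$

This operator is odd under the reflection (2.8). A spinless meson at rest is an eigenstate of $R$, so the expectation value vanishes. Since ${\rm Tr}\,\Omega=0$, we are left with the sum rule

$${\rm Re}\int dE\,\rho[J_0,J_1]=4m_B\,I_-\frac{c_2}{N_c}\,\mu_B,\qquad \mu_B=\frac{\langle b_\uparrow^\dagger\Omega\,b_\uparrow\rangle}{\langle b_\uparrow^\dagger b_\uparrow\rangle}.\tag{4.11}$$

We now restore the cut. States outside the window have excitation energies of order $\Delta$ or more and are reached only by emitting a perturbative gluon. By the third assumption, omitting them changes Eqs. (4.9) and (4.11) at order $\alpha_s$. Inserting both sum rules into Eq. (4.7) then gives the bracket in Eq. (4.5).

The factor $\bar Y_L$ accounts for the meson mass. It equals unity for a vector meson, whose polarization sum has the same form as the integrated lepton tensor. For a pseudoscalar, $\bar Y_P-1$ is already of second order, so the parton model suffices. Contracting the $b\to c$ tensor with $q^\mu q^\nu$ and with $q^\mu q^\nu-q^2g^{\mu\nu}$ gives

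$$\bar Y_P=\frac{(m_b^2-m_c^2)^2-m_P^2(m_b^2+m_c^2)}{(m_b^2-m_c^2)^2+m_P^2(m_b^2+m_c^2)-2m_P^4}.\tag{4.12}$$

This completes the derivation of Eq. (4.5).

Physically, $\Phi$ is the phase acquired by the fast pair as it crosses the gluon field. The phase depends on the configuration of the light cloud, so it moves probability from one charmed state to another without changing the total.

### C. Dependence on the cut

Imposing the cut could introduce a term of order $\alpha_s\Delta/E$. We show that it is absent for $I_-=0$ by computing the interference of the factorizable and nonfactorizable amplitudes in $b\to c\,g\,L^-$. This also tests the cancellation without using closure.

Set $m_b=1$. Let the gluon have $n\cdot k=x=1-\bar x$, transverse momentum $\mathbf k$ and polarization $\epsilon$. Define $D_b=\mathbf k^2+x^2$ and $D_c=\mathbf k^2+x^2z^2$. Inserting Eq. (2.6) into the Dirac equation gives the emission vertices of a quark of mass $m$, with the final spin written first:

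$$V_{\uparrow\uparrow}=-\frac1x\left(k_+\epsilon_-+\frac{k_-\epsilon_+}{\bar x}\right),\qquad V_{\uparrow\downarrow}=\frac{mx}{\bar x}\,\epsilon_-,\qquad V_{\downarrow\uparrow}=-\frac{mx}{\bar x}\,\epsilon_+.$$

The propagator factor is $-x\bar x/D_b$ for emission before the weak vertex and $x\bar x/D_c$ for emission after it.

For emission from the light pair, the linear part of Eq. (3.6) holds for an on-shell gluon of any energy, because the quark denominators are exactly $2wE\,n\cdot k$ and $2\bar wE\,n\cdot k$. We use it with Eq. (2.6) unexpanded. Up to a common factor, the total amplitude is $aF+c_2I_+N/(4N_cE)$, with

$$
\begin{aligned}
F_{\uparrow\uparrow}&=(\bar x\,k_+\epsilon_-+k_-\epsilon_+)\left(\frac1{D_b}-\frac1{D_c}\right),&N_{\uparrow\uparrow}&=\frac{k_-\epsilon_+}{x\bar x}-\frac{k_+\epsilon_-}{x},\\
F_{\uparrow\downarrow}&=-\frac{x^2\epsilon_-}{D_b},&N_{\uparrow\downarrow}&=-\epsilon_-,\\
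F_{\downarrow\uparrow}&=-\frac{zx^2\epsilon_+}{D_c},&N_{\downarrow\uparrow}&=\frac{z\,\epsilon_+}{\bar x}.
\end{aligned}\tag{4.13}
$$

The polarization sums are $\sum|\epsilon_\pm|^2=2$ and $\sum\epsilon_+^*\epsilon_-=0$. Using $\mathbf k^2(1/D_b-1/D_c)=x^2(z^2/D_c-1/D_b)$, we find

$$\sum F^*N=2x^2\left(\frac{z^2}{D_c}-\frac1{\bar xD_b}\right).\tag{4.14}$$

For a soft gluon $F$ scales as $1/k$ and $N$ as $k^0$, so their product could have scaled as $1/k$. Equation (4.14) scales as $k^0$. The first-order term is absent.

The emission measure, normalized to Eq. (4.9), is $(\alpha_sC_F/4\pi)\,dx\,d\mathbf k^2/x$. The squared mass of the $cg$ system is $y=1-2E=z^2+D_c/(x\bar x)$, and at fixed $y$ one has $0<x<1-z^2/y$. Integrating over $x$ gives the relative shift of $\bar S_L$ due to this interference, for a cut $y<y_0$:

$$r=\frac{c_2I_+}{N_c\,a}\,\frac{\alpha_sC_F}{2\pi(1-z^2)}\int_{z^2}^{y_0}dy\,(y-z^2)\left[\frac{z^2}{2y^2}-\frac1{y(1-y)}-\frac{\ln y}{(1-y)^2}\right].\tag{4.15}$$

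The integrand vanishes at threshold, so $r=O(\alpha_s\Delta^2/E^2)$.

For $m_b=4.8$ GeV and $z=0.3$, the cut $E>1.8$ GeV corresponds to $y_0=0.25$ and to hadronic masses $M_X\lesssim3$ GeV. The integral is then $-0.034$. With $\alpha_s=0.4$ and the coefficients of Sec. IV A, $r\approx0.2\%$.

### D. Numerical results and discussion

From Ref. [8] we take $|V_{ud}|f_\pi=127.13$ MeV, $|V_{us}|f_K=35.09$ MeV and the two-loop coefficients. The resulting values of $\bar S_L$ are shown in Table I.

For the kaon, $|I_-|$ is about six times the first Gegenbauer moment, or roughly 0.4. A value $|\mu_B|=0.5$ GeV would then shift the extracted $a_1$ by only 0.004.

**Table I.** The ratio $\bar S_L$ in GeV$^2$. Column A is the Standard Model value, which holds whatever the size of $\kappa$ and $\beta$. Column B applies if Eq. (1.3) gives the true short-distance coefficient. The errors are those of the inputs. They do not include the $\mu_B$ term or the remainder in Eq. (4.5).

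| Mode | $\bar Y_L$ | $\lvert\bar a_1\rvert$ | A | B |
|---|---|---|---|---|
| $\bar B_s\to X\pi^-$ | 0.998 | $1.072\pm0.013$ | $1.10\pm0.03$ | $0.75\pm0.03$ |
| $\bar B^0\to XK^-$ | 0.973 | $1.069\pm0.012$ | $0.081\pm0.002$ | $0.059\pm0.003$ |

Four points bear on the use of these numbers.

(i) The sum rule fixes where the missing rate must go. Belle measures ${\cal B}(D^{*+}K^-)=2.22\times10^{-4}$ [7], so Eq. (1.3) implies a deficit of about $0.8\times10^{-4}$. If Eq. (3.8) is responsible, the excited states must exceed their factorized rate by this amount plus the deficit in $D^+K^-$, when counted with the weight of Eq. (4.4). A smaller short-distance coefficient would deplete them instead.

(ii) The remainder of order $\alpha_s/E$ includes the color-suppressed and $W$-exchange amplitudes, and the former is known to be large [20]. We chose the modes in Table I because their spectator takes part in neither.

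(iii) The terms of order $1/E^2$ grow with $\Delta$, and we have not bounded them. At the physical $b$ mass the window also receives a large feed-down, for example from $\rho^-\to\pi^-\pi^0$, which has to be subtracted. In the kaon mode, Cabibbo-allowed events with a strange recoil system must be removed.

(iv) BaBar has applied the required missing-mass method to $\bar B^0\to X\pi^-$. It finds a branching ratio of $(2.34\pm0.65\pm0.88)\times10^{-3}$ for $2.2<M_X<2.8$ GeV [21]. We know of no matching measurement of the semileptonic mass spectrum near $q^2=0$, and therefore quote no new experimental value of $a_1$.

## V. Conclusion

We have studied the soft-gluon correction that limits the model-independent determination of $a_1$. Under the assumptions of Sec. II we find the following.

- The complete tree-level soft-gluon correction of order $1/m_b$ is given by Eq. (3.8). It includes a two-gluon term proportional to $c_1$, so a small one-gluon matrix element does not imply a small correction.
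- In $\bar B\to D^{(*)}L^-$ the correction depends on three complex parameters, or two for $L=\pi,\rho$. One of them shifts the $D$ and $D^*$ channels equally and imitates a change of the Wilson coefficients.
- In the semi-inclusive ratio $\bar S_L$ the correction cancels for $L=\pi,\rho$. The hadronic error on $a_1$ is thereby reduced from order $1/m_b$ to orders $\alpha_s/m_b$ and $1/m_b^2$. For kaons a term proportional to $c_2I_-/N_c$ remains.
- For a symmetric distribution amplitude, the interference induced by real gluon emission starts at second order in the width of the window. It is about 0.2% for $M_X\lesssim3$ GeV.
- Up to the stated remainder, $\bar S_\pi\approx1.10$ GeV$^2$ if the present deficit comes from the leading soft-gluon term, and $\bar S_\pi\approx0.75$ GeV$^2$ if it comes from a smaller short-distance coefficient.

## References

1. H.-Y. Cheng and K.-C. Yang, Phys. Rev. D **59**, 092004 (1999).
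2. M. Neubert and B. Stech, hep-ph/9705292.
3. J. D. Bjorken, Nucl. Phys. B (Proc. Suppl.) **11**, 325 (1989).
4. M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. **B591**, 313 (2000), hep-ph/0006124.
5. C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. Lett. **87**, 201806 (2001), hep-ph/0107002.
6. T. Huber, S. Kränkl and X.-Q. Li, JHEP **09** (2016) 112, arXiv:1606.02888.
7. Belle Collaboration, J. F. Krohn *et al.*, Phys. Rev. D **107**, 012003 (2023), arXiv:2207.00134.
8. M. Bordone, N. Gubernari, T. Huber, M. Jung and D. van Dyk, arXiv:2007.10338.
9. J. Y. Araz, C. Englert, M. Kirk and G. Tetlalmatzi-Xolocotzi, arXiv:2604.25998.
10. F.-M. Cai, X.-Q. Li, T.-K. Liu, Y. Shi and Y.-D. Yang, arXiv:2610.05958.
11. B. Blok and M. Shifman, Nucl. Phys. **B389**, 534 (1993); numerical values as quoted in Ref. [12].
12. M. L. Piscopo and A. V. Rusov, arXiv:2307.07594.
13. H.-Y. Cheng and A. Soni, hep-ph/0105246.
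14. A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, hep-ph/9705467.
15. J. Chay, H. Georgi and B. Grinstein, Phys. Lett. B **247**, 399 (1990); I. I. Bigi, N. G. Uraltsev and A. I. Vainshtein, Phys. Lett. B **293**, 430 (1992).
16. M. J. Dugan and B. Grinstein, Phys. Lett. B **255**, 583 (1991).
17. U. Aglietti and G. Corbò, hep-ph/9712242.
18. J. B. Kogut and D. E. Soper, Phys. Rev. D **1**, 2901 (1970); G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).
19. S. L. Adler, Phys. Rev. **143**, 1144 (1966); J. D. Bjorken, SLAC-PUB-5278 (1990); N. Isgur and M. B. Wise, Phys. Rev. D **43**, 819 (1991).
20. S. Mantry, D. Pirjol and I. W. Stewart, Phys. Rev. D **68**, 114009 (2003).
21. BaBar Collaboration, B. Aubert *et al.*, hep-ex/0609033.
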